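\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\act}{\mathcal{E}_\Lambda}
\newcommand{\Var}{{\sf Var}}
\newcommand{\Cov}{{\sf Cov}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\diff}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\numberwithin{equation}{section}

\begin{document}

\title{Fluctuations of the electric flux through rectifiable curves.\\
A short proof by Gauss's law}
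\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place a unit charge at each point of an isometry-invariant planar point
process, and integrate the resulting electric field along two rectifiable
curves dilated by a factor $R$. Sodin, Wennman and Yakir proved that, for
hyperuniform processes satisfying a moment condition and for weakly Ahlfors
regular curves, the covariance of the two integrals is to leading order a
constant times $R$ times the signed length of the intersection of the curves.

We give a short proof which starts from the series defining the field. It needs
no spectral theory, mollification, principal values or density theorems. An
estimate for the winding number, obtained by cutting a polygon into triangles,
makes all the integrals absolutely convergent, and the covariance is then
computed by averaging the Cauchy kernel over circles.
\end{abstract}

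\section{Introduction}

\subsection{Point charges and their field}
Let $\La$ be a point process in $\C$ which is \emph{invariant}, meaning that
isometries of the plane preserve its law. We write $n_\La$ for its counting
measure, $c_\La$ for its intensity and $m$ for area measure, and we suppose
that $\E[n_\La(B)^2]<\infty$ for bounded Borel sets $B$. The covariances of the
linear statistics $n_\La(\varphi)=\sum_{\la\in\La}\varphi(\la)$ are given by
\begin{equation}\label{eq:cov}
\Cov\big[n_\La(\varphi),n_\La(\psi)\big]
=\int_\C(\kappa*\varphi)\,\overline{\psi}\,\diff m,
\end{equation}
where $\kappa$ is the reduced covariance measure. As in \cite{SWY2}, we
consider processes with a truncated two-point function $k_\La$, so that
\[
\kappa=c_\La\delta_0+k_\La(|y|)\,\diff m(y).
\]
The electric field of $\La$, constructed by Sodin, Wennman and Yakir in
\cite{SWY1}, is
\begin{equation}\label{eq:field}
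V_\La=\lim_{S\to\infty}V_S,\qquad
V_S(z)=\sum_{\la\in\La,\ |\la|<S}\frac1{z-\la}-\pi c_\La\bar z .
\end{equation}

\subsection{The action along a curve}
Let $\Gamma$ be an oriented rectifiable curve, not necessarily simple or
closed. We denote its length by $|\Gamma|$ and its arc-length parametrization
by $\gamma\colon I\to\C$, where $I$ is a compact interval. The \emph{electric
action} along $\Gamma$ is
\[
\act(\Gamma)=\int_\Gamma V_\La(z)\,\diff z .
\]
Its imaginary part is the flux through $\Gamma$. We write $\nu_\Gamma$ for the
complex measure $\diff z$ on $\Gamma$, that is,
$\nu_\Gamma(B)=\int_{\gamma^{-1}(B)}\gamma'(t)\,\diff t$.

\subsection{Main results}
The following two notions come from \cite{SWY2} and \cite{BS}, respectively.

\begin{defn}[Weak Ahlfors regularity]
A rectifiable curve $\Gamma$ is \emph{weakly Ahlfors regular} if, for some
constant $C_\Gamma$, every disk $D$ satisfies
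$|\nu_\Gamma(D)|\le C_\Gamma|\partial D|$.
\end{defn}

\begin{defn}[Signed length]
For rectifiable curves $\Gamma_1$ and $\Gamma_2$, put
\[
\calL(\Gamma_1,\Gamma_2)=\int_\C\
\sum_{s\in\gamma_1^{-1}(z),\ t\in\gamma_2^{-1}(z)}
\operatorname{Re}\big(\gamma_1'(s)\overline{\gamma_2'(t)}\big)\,\diff\calH^1(z),
\]
where $\calH^1$ stands for Hausdorff length.
\end{defn}

Our purpose is to reprove the main theorem of \cite{SWY2} (Theorem~1.3 there).
It is stated there for two regular curves, but the proof below needs only one
of them to be regular; compare \cite[Remark~1.5]{SWY2}.

\begin{thm}\label{thm:main}
Let $\La$ be an invariant point process such that
\begin{equation}\label{eq:hyp}
(1+t^2)k_\La(t)\in L^1(\R_{\ge0},\diff t)
\qquad\text{and}\qquad \kappa(\C)=0 .
\end{equation}
Let $\Gamma_1,\Gamma_2$ be rectifiable curves, with $\Gamma_2$ weakly Ahlfors
regular. Then
\[
\lim_{R\to\infty}\frac1R\,\Cov\big[\act(R\Gamma_1),\act(R\Gamma_2)\big]
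=C_\La\,\calL(\Gamma_1,\Gamma_2),
\qquad C_\La=-8\pi^2\int_0^\infty k_\La(t)\,t^2\,\diff t .
\]
\end{thm}

The application to charge fluctuations \cite[Theorem~1.4]{SWY2} then takes a
few lines.

\begin{thm}\label{thm:jordan}
If $\La$ is as in Theorem~\ref{thm:main} and $\calG$ is a Jordan domain with
rectifiable boundary, then
\[
\lim_{R\to\infty}\frac1R\,\Var\big[n_\La(R\calG)\big]
=\frac{C_\La}{4\pi^2}\,|\partial\calG| .
\]
\end{thm}

\begin{rem}[Normalizations]
The zeroth moment condition $\kappa(\C)=0$ says that
$2\pi\int_0^\infty k_\La(t)\,t\,\diff t=-c_\La$. It is introduced as
$\kappa(\C)=0$ in \cite{SWY2} too, but the factor $2\pi$ is missing from the
display in the theorem there. The constant $\frac1{4\pi^2}$ in
Theorem~\ref{thm:jordan} is printed as $\frac14$ in \cite{SWY2}; the value
above is the one that matches \eqref{eq:field}. Finally, when $\calL=0$, the
expression $R(C_\La+o(1))\calL$ in \cite{SWY2} is to be read as $o(R)$.
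\end{rem}

\subsection{Related work}
Surface-order charge fluctuations go back to Martin--Yalcin \cite{MY} and
Lebowitz \cite{Leb}. Buckley--Sodin \cite{BS} found the signed length as the
limiting covariance for the zeros of the Gaussian Entire Function and piecewise
smooth curves. For domains there are by now several other approaches.
Lin \cite{Lin} treats determinantal processes in non-smooth sets,
Krishnapur--Yogeshwaran \cite{KY} treat stationary random measures in pairs of
$C^1$ domains, and Antezana--Levi--Marzo--Ortega-Cerd\`a \cite{ALMO} treat
linear statistics of functions in $BV\cap L^\infty$. These results do not
include Theorem~\ref{thm:main}: the function whose linear statistic is the
action along an arc is unbounded, and it is not square integrable at infinity.
The only earlier proof of the full theorem that we know of is the one in
\cite{SWY2}.

That proof begins with the spectral measure and the logarithmically singular
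covariance kernel of $V_\La$, both computed in \cite{SWY1}. In order to
integrate this kernel over curves, it mollifies the curves, passes to the limit
on the Fourier side, and identifies the limit with a principal value
\cite[\S2.3 and \S4]{SWY2}. We replace all of this by
Lemma~\ref{lem:hardy} and Fubini's theorem. Next, the local analysis in
\cite[\S3.2]{SWY2} rests on a density theorem for Hausdorff measure and on
Lebesgue--Besicovitch differentiation, while Lemma~\ref{lem:tangent} works
directly with the derivative of $\gamma$. Lastly, the conformal mapping
argument for Jordan curves \cite[\S3.1]{SWY2} is replaced by Gauss's law.

We do retain the last step of \cite{SWY2}. The net tangent, the use of weak
Ahlfors regularity for dominated convergence, and the observation that
transversal crossings are countable are all taken from there.
Lemma~\ref{lem:field} recovers a special case of the construction in
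\cite{SWY1} by the usual surface-order variance bound. For closed curves,
Lemma~\ref{lem:hardy} is the classical Hardy inequality
$\int|u|/|x|\le\int|\nabla u|$ for the winding number, whose square
integrability is also classical; see Banchoff--Pohl \cite{BP}. None of these
results is assumed below.

\subsection{Outline of the paper}
The proof rests on the identity
\begin{equation}\label{eq:key}
\Cov\big[\act(\Gamma_1),\act(\Gamma_2)\big]
=4\pi\int_{\Gamma_1}\int_0^\infty q(r)\,
\frac{\overline{\nu_{\Gamma_2}(\D(z,r))}}{2r}\,\diff r\,\diff z,
\qquad q(r)=\kappa(\D(0,r)),
\end{equation}
where $\D(z,r)$ is the open disk with center $z$ and radius $r$. This is an
absolutely convergent counterpart of the principal value formula of
\cite{SWY2}, and it holds for \emph{all} rectifiable curves. In
\S\ref{s:prel} we check that the limit \eqref{eq:field} exists, and in
\S\ref{s:geom} we prove two lemmas about curves. We derive \eqref{eq:key} in
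\S\ref{s:cov} and rescale it in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation and standard facts}
From now on \eqref{eq:hyp} is in force. We abbreviate $\D_S=\D(0,S)$, and the
constants implied by $\lesssim$ depend only on $\kappa$. By \eqref{eq:hyp} we
have $\int(1+|y|)\,\diff|\kappa|(y)<\infty$ and
$q(r)=-\kappa(\{|y|\ge r\})$. So $q$ is bounded and integrable on
$(0,\infty)$, and
\begin{equation}\label{eq:q}
4\pi\int_0^\infty q(r)\,\diff r=-4\pi\int_\C|y|\,\diff\kappa(y)=C_\La .
\end{equation}
We use three standard facts.
\begin{itemize}
\item Formula \eqref{eq:cov} holds for all square integrable Borel functions
with bounded support. Indeed, it is an identity between locally finite measures
on $\C\times\C$, so it holds when these functions are bounded. The general case
follows by monotone approximation, as
$\|\kappa*\varphi\|_2\le|\kappa|(\C)\|\varphi\|_2$.

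\item Expansion in a geometric series gives
\begin{equation}\label{eq:circle}
\frac1{2\pi}\int_0^{2\pi}\frac{\diff\theta}{a+be^{\pm\ii\theta}}
=\begin{cases}1/a,&|b|<|a|,\\ 0,&|b|>|a|.\end{cases}
\end{equation}

\item An arc-length parametrization $\gamma\colon I\to\C$ has $|\gamma'|=1$
a.e., and for $h\in L^1(I)$ the change of variables formula
\cite[Theorem~3.9]{EG} reads
\begin{equation}\label{eq:area}
\int_I h(t)\,\diff t=\int_\C\ \sum_{t\in\gamma^{-1}(z)}h(t)\,\diff\calH^1(z).
\end{equation}
In particular, images and preimages under $\gamma$ of sets of zero length have
zero length.
\end{itemize}
A rectifiable curve has zero area, so almost surely it avoids $\La$.

\subsection{Convergence of the field}

\begin{lem}\label{lem:field}
For $T\ge S>0$ we have
$\E\big[\sup_{|z|\le S/4}|V_T(z)-V_S(z)|^2\big]\lesssim 1/S$.
\end{lem}

\begin{proof}
We may assume that $T\le2S$, since the general case follows by splitting at the
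radii $2^jS$ and summing the $L^2(\bP)$ norms. Let $|z|\le S/2$ and
$A=\D_T\setminus\D_S$. Then $V_T(z)-V_S(z)=n_\La(\varphi)$ with
$\varphi(\la)=\one_A(\la)/(z-\la)$. This variable has mean zero by
\eqref{eq:circle}, and $|\varphi|\le2/S$.

If $\la$ and $\la-y$ both lie in $A$, then
$|\varphi(\la-y)-\varphi(\la)|\le4|y|/S^2$. The set of $\la$ for which exactly
one of them lies in $A$ has area $\lesssim S|y|$. Hence
$\|\varphi(\cdot-y)-\varphi\|_1\lesssim|y|$. Since $\kappa(\C)=0$, formula
\eqref{eq:cov} gives
\[
\E|V_T(z)-V_S(z)|^2\le\|\varphi\|_\infty\|\kappa*\varphi\|_1
\le\frac2S\int_\C\|\varphi(\cdot-y)-\varphi\|_1\,\diff|\kappa|(y)
\lesssim\frac1S .
\]
Finally, $V_T-V_S$ is holomorphic in $\D_S$, so the supremum of $|V_T-V_S|^2$
over $|z|\le S/4$ is at most four times its average over $\D_{S/2}$.
\end{proof}

Thus the limit \eqref{eq:field} exists in mean square, uniformly on compact
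sets. In particular, for each rectifiable curve $\Gamma$,
\begin{equation}\label{eq:approx}
\E\,\Big|\act(\Gamma)-\int_\Gamma V_S(z)\,\diff z\Big|^2\to0
\qquad\text{as }S\to\infty .
\end{equation}

\section{Two geometric lemmas}\label{s:geom}

\subsection{The Cauchy transform of a curve}
A single charge at $\la\notin\Gamma$ contributes
\[
f_\Gamma(\la)=\int_\Gamma\frac{\diff z}{z-\la}
\]
to the action. The function $f_\Gamma$ tends to zero at infinity. When $\Gamma$
is closed, it is $2\pi\ii$ times the winding number.

\begin{lem}\label{lem:hardy}
For every rectifiable curve $\Gamma$ and every disk $D$,
\[
M:=\sup_{z\in\C}\int_D\frac{|f_\Gamma(\la)|}{|z-\la|}\,\diff m(\la)<\infty
\qquad\text{and}\qquad
\int_D|f_\Gamma|^2\,\diff m\le M|\Gamma| .
\]
\end{lem}

\begin{proof}
Fix $z$, and let first $\Gamma$ be a closed polygon with sides $e_j$. Let
$\Delta_j$ be the triangle with base $e_j$ and apex $z$, its boundary oriented
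by $e_j$. The sides issuing from $z$ cancel in pairs, so these boundaries add
up to $\Gamma$. Therefore $|f_\Gamma|\le2\pi\sum_j\one_{\Delta_j}$ a.e.

Suppose that $\Delta_j$ has height $H>0$, and slice it parallel to the base.
The slice on the line at distance $s\in(0,H)$ from $z$ has length $|e_j|s/H$,
and $|z-\la|\ge s$ on it. So
$\int_{\Delta_j}|z-\la|^{-1}\diff m(\la)\le|e_j|$, and summing over $j$ we get
\begin{equation}\label{eq:hardy}
\int_\C\frac{|f_\Gamma(\la)|}{|z-\la|}\,\diff m(\la)\le2\pi|\Gamma| .
\end{equation}
Any closed rectifiable curve $\Gamma$ is a uniform limit of inscribed polygons.
These are no longer than $\Gamma$, and their winding numbers converge to that
of $\Gamma$ at every point off $\Gamma$. By Fatou's lemma, \eqref{eq:hardy}
holds for $\Gamma$.

If $\Gamma$ runs from $a$ to $b\ne a$, close it up with a segment. This changes
$f_\Gamma$ by the principal logarithm of $(b-\la)/(a-\la)$, which belongs to
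$L^3(D)$. The functions $|z-\cdot|^{-1}$ are bounded in $L^{3/2}(D)$, so
$M<\infty$ by H\"older's inequality.

For the second assertion, integrate
$|f_\Gamma(\la)|^2\le\int_\Gamma|f_\Gamma(\la)|\,|z-\la|^{-1}|\diff z|$
over $D$.
\end{proof}

\subsection{The measure $\nu_\Gamma$ on small disks}
The \emph{net tangent} of $\Gamma$ at $z$ is
$\tau_\Gamma(z)=\sum_{t\in\gamma^{-1}(z)}\gamma'(t)$.

\begin{lem}\label{lem:tangent}
For every rectifiable curve $\Gamma$ and $\calH^1$-a.e.\ $z\in\C$, this sum has
finitely many terms, and
\[
\lim_{r\to0}\frac{\nu_\Gamma(\D(z,r))}{2r}=\tau_\Gamma(z).
\]
\end{lem}

\begin{proof}
Let $N$ consist of the endpoints of $I$ and of the points where $\gamma$ does
not have a derivative of modulus one. Then $\calH^1(\gamma(N))=0$. Fix
$z\notin\gamma(N)$. Whenever $\gamma(t_0)=z$, we have
\begin{equation}\label{eq:deriv}
|\gamma(t)-z|=(1+o(1))\,|t-t_0|\qquad\text{as }t\to t_0 .
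\end{equation}
So the compact set $\gamma^{-1}(z)$ is discrete, and it consists of finitely
many points $t_j$ (possibly none). By compactness, the set
$\gamma^{-1}(\D(z,r))$ lies in any prescribed neighborhood of these points once
$r$ is small. By \eqref{eq:deriv}, it therefore differs from
$\bigcup_j(t_j-r,t_j+r)$ by a set of measure $o(r)$. Integrating $\gamma'$ over
it gives
\[
\nu_\Gamma(\D(z,r))=\sum_j\big(\gamma(t_j+r)-\gamma(t_j-r)\big)+o(r)
=2r\,\tau_\Gamma(z)+o(r).\qedhere
\]
\end{proof}

\section{The covariance of two actions}\label{s:cov}

Put $g(u)=q(|u|)/u$. Since $q$ is bounded and integrable, we have
$|g(u)|\lesssim1/|u|$ and $g\in L^1(\C,m)$. The next two identities are
Newton's theorem on radial charges and Gauss's law.

\begin{lem}\label{lem:gauss}
For every rectifiable curve $\Gamma$,
\begin{align}
(\kappa*f_\Gamma)(\la)&=\int_\Gamma g(z-\la)\,\diff z
&&\text{for a.e.\ }\la,\label{eq:newton}\\
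\int_0^{2\pi}f_\Gamma(z-re^{\ii\theta})\,e^{\ii\theta}\,\diff\theta
&=\frac{2\pi}r\,\nu_\Gamma(\D(z,r))
&&\text{for each $z$ and a.e.\ }r>0.\label{eq:gauss}
\end{align}
\end{lem}

\begin{proof}
The function $F(\la)=\int_\Gamma|w-\la|^{-1}|\diff w|$ lies in
$L^1(\C)+L^\infty(\C)$. Hence $|\kappa|*F$ is finite a.e., and $F$ is
integrable over almost every circle centered at $z$. By Fubini's theorem, the
two left-hand sides are thus equal to
\[
\int_\Gamma\bigg(\int_\C\frac{\diff\kappa(y)}{w-\la+y}\bigg)\diff w
\qquad\text{and}\qquad
\int_\Gamma\bigg(\int_0^{2\pi}
\frac{\diff\theta}{r+(w-z)e^{-\ii\theta}}\bigg)\diff w .
\]
As $\kappa$ is radial, \eqref{eq:circle} shows that the inner integrals are
$g(w-\la)$ and $\frac{2\pi}r\one_{\D(z,r)}(w)$.
\end{proof}

\begin{lem}\label{lem:key}
For any rectifiable curves $\Gamma_1,\Gamma_2$, the actions $\act(\Gamma_j)$
belong to $L^2(\bP)$ and satisfy \eqref{eq:key}.
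\end{lem}

\begin{proof}
Write $f_j=f_{\Gamma_j}$. Up to a non-random additive constant,
$\int_{\Gamma_j}V_S\,\diff z$ is the linear statistic of $f_j\one_{\D_S}$, and
this function is square integrable by Lemma~\ref{lem:hardy}. By \eqref{eq:cov}
and \eqref{eq:approx}, the actions lie in $L^2(\bP)$ and
\[
\Cov\big[\act(\Gamma_1),\act(\Gamma_2)\big]
=\lim_{T\to\infty}\lim_{S\to\infty}
\int_{\D_T}\big(\kappa*(f_1\one_{\D_S})\big)\,\overline{f_2}\,\diff m .
\]
Since $f_1$ vanishes at infinity and $\kappa$ is finite,
$\|\kappa*(f_1\one_{\D_S})-\kappa*f_1\|_\infty\to0$. So, by \eqref{eq:newton},
the inner limit is
\[
\int_{\D_T}\int_{\Gamma_1}g(z-\la)\,\overline{f_2(\la)}\,\diff z\,\diff m(\la).
\]
This integral converges absolutely even when $\D_T$ is replaced by $\C$.
Indeed, if $D$ is a disk outside which $|f_2|\le1$, then
\[
\int_\C|g(z-\la)f_2(\la)|\,\diff m(\la)
\lesssim\int_D\frac{|f_2(\la)|}{|z-\la|}\,\diff m(\la)+\|g\|_1,
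\]
which is bounded in $z$ by Lemma~\ref{lem:hardy}. We may therefore let
$T\to\infty$, change the order of integration, and substitute
$\la=z-re^{\ii\theta}$. The result is
\[
\Cov\big[\act(\Gamma_1),\act(\Gamma_2)\big]
=\int_{\Gamma_1}\int_0^\infty q(r)\int_0^{2\pi}
\overline{f_2(z-re^{\ii\theta})\,e^{\ii\theta}}\,
\diff\theta\,\diff r\,\diff z ,
\]
and \eqref{eq:gauss} turns this into \eqref{eq:key}.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{The limiting covariance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:key} to the dilated curves. Since
$\nu_{R\Gamma_2}(\D(Rz,r))=R\,\nu_{\Gamma_2}(\D(z,r/R))$, we obtain
\[
\frac1R\,\Cov\big[\act(R\Gamma_1),\act(R\Gamma_2)\big]
=4\pi\int_{\Gamma_1}\int_0^\infty q(r)\,
\frac{\overline{\nu_{\Gamma_2}(\D(z,r/R))}}{2r/R}\,\diff r\,\diff z .
\]
By weak Ahlfors regularity, the quotient on the right is at most
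$\pi C_{\Gamma_2}$ in modulus. By Lemma~\ref{lem:tangent}, it tends to
$\overline{\tau_{\Gamma_2}(z)}$ for every $r>0$ and $\calH^1$-a.e.\ $z$, hence
at $z=\gamma_1(s)$ for a.e.\ $s$. Dominated convergence, \eqref{eq:q} and
\eqref{eq:area} show that the right-hand side tends to
\[
C_\La\int_{\Gamma_1}\overline{\tau_{\Gamma_2}(z)}\,\diff z
=C_\La\int_\C\tau_{\Gamma_1}\overline{\tau_{\Gamma_2}}\,\diff\calH^1 .
\]
The real part of the last integral is $\calL(\Gamma_1,\Gamma_2)$ by definition.
Only pairs $(s,t)$ with $\gamma_1(s)=\gamma_2(t)$ and with non-parallel
tangents $\gamma_1'(s),\gamma_2'(t)$ contribute to the imaginary part. Such a
pair is an isolated zero of the map $(s,t)\mapsto\gamma_1(s)-\gamma_2(t)$,
because the differential there is invertible. So there are at most countably
many such pairs, and the imaginary part vanishes.
\end{proof}

\subsection{Charge fluctuations in Jordan domains}

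\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Let $\Gamma=\partial\calG$, positively oriented, so that
$f_\Gamma=2\pi\ii\,\one_\calG$ off $\Gamma$. Then \eqref{eq:gauss} gives
$|\nu_\Gamma(\D(z,r))|\le2\pi r$ for a.e.\ $r$, and by left continuity for all
$r$. Hence $\Gamma$ is weakly Ahlfors regular. Moreover, $\act(R\Gamma)$
differs from $2\pi\ii\,n_\La(R\calG)$ by a non-random constant, and
$\calL(\Gamma,\Gamma)=|\Gamma|$ because $\Gamma$ is simple. It remains to apply
Theorem~\ref{thm:main} with $\Gamma_1=\Gamma_2=\Gamma$.
\end{proof}

\end{document}
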